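# The mean field limit in trace norm in the semi-classical regime. A necessary and sufficient condition.

Claude

*Autonomous unpublished manuscript*

## 1. Introduction.

Consider $N$ quantum particles, all prepared in the same state $\rho_h$ and interacting through a pair potential of size $1/N$. If the semiclassical parameter $h$ is fixed and $N\to\infty$, their reduced density operators converge in trace norm to tensor powers of the solution of the time dependent Hartree-Fock equation without exchange (TDHF). See [Sp], [RS], [ES], and [LW] for a recent treatment of mixed states. As $h\to0$, Amour, Khodja and Nourrigat [AKN] expanded this solution in trace norm around a solution of the Vlasov equation, for smooth data.

The question of taking both limits together is raised in [AKN], where it is observed that the answer of Pezzotti and Pulvirenti [PP] holds only in the sense of distributions. Convergence uniform in $h$ has since been proved in several weak metrics ([GMP], [GPP], [GP], [GLW]). In trace norm, the bounds valid for general data grow at least exponentially in $t/h$. Better bounds are known under semiclassical regularity assumptions, notably for fermions ([BPS], [CLS]).

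This paper determines for which data the mean field limit holds in trace norm, for smooth interactions and $h\ge N^{-1+\delta}$. Under a non-degeneracy hypothesis, it holds *if and only if the initial state is asymptotically invariant under phase space translations of length $N^{-1/2}$*. When this condition fails, a random potential must be added to (TDHF). The corrected equation is accurate to order $1/(Nh)$ for every initial density operator.

Let $\mathcal H=L^2(\mathbb R^n)$. We write $\|\cdot\|$, $\|\cdot\|_1$, $\|\cdot\|_2$ for the operator, trace and Hilbert-Schmidt norms. The external potential $V$ is real and bounded with all its derivatives. The interaction $W$ is real and even, and
$$W(x)=\int e^{ip\cdot x}\,dw(p),\qquad \int(1+|p|)^m\,d|w|(p)<\infty\quad\text{for all } m,\tag{1.1}$$
where $w$ is a real even measure. For $h\in(0,1]$ and a density operator $\rho_h$ on $\mathcal H$, set
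$$H_N=\sum_{j=1}^N\big(-h^2\Delta_j+V(x_j)\big)+\frac1N\sum_{i<j}W(x_i-x_j),\qquad R_N(t)=e^{-itH_N/h}\rho_h^{\otimes N}e^{itH_N/h}.$$
Let $R_N^{(k)}(t)$ be the partial trace of $R_N(t)$ over the last $N-k$ particles. With $W_x$ the multiplication by $W(x-\cdot)$, the equation (TDHF) reads
$$ih\,\partial_t\rho_h(t)=[-h^2\Delta+V_q(t),\rho_h(t)],\qquad V_q(x,t)=V(x)+{\rm Tr}(W_x\rho_h(t)),\qquad\rho_h(0)=\rho_h.\tag{1.2}$$
We use its mild solution [BdPF]. Thus $\rho_h(t)=U(t)\rho_hU(t)^*$, where $U(t)$ is the propagator of $-h^2\Delta+V_q(t)$.

The random potential is built from two objects. The first is the potential $\varphi_t^h(x,Y)$ created at $(x,t)$ by a particle issued from $Y\in\mathbb R^{2n}$, including the linear response of the other particles. It solves
$$\varphi^h_t(x,Y)=\sigma_h^{weyl}\big(U(t)^*W_xU(t)\big)(Y)+\frac ih\int_0^t{\rm Tr}\Big(\rho_h\big[U(s)^*\varphi^h_s(\cdot,Y)U(s),\,U(t)^*W_xU(t)\big]\Big)ds,\tag{1.3}$$
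where $\sigma_h^{weyl}$ is the Weyl symbol. It is constructed in section 3.

The second is a random linear form $G$ on bounded functions. Let $\mu_h$ be the Husimi measure of $\rho_h$ (see section 2), and let $Z_1,\dots,Z_N$ be independent with law $\mu_h$. We take for $G$ either
$$G_N(a)=\frac1{\sqrt N}\sum_{j=1}^N\Big(a(Z_j)-\int a\,d\mu_h\Big),$$
or the centered Gaussian form $G_\infty$ with the same covariance. Let $\rho^G(t)$ solve the linear equation
$$ih\,\partial_t\rho^G(t)=\Big[-h^2\Delta+V_q(x,t)+\frac1{\sqrt N}G\big(\varphi^h_t(x,\cdot)\big),\ \rho^G(t)\Big],\qquad\rho^G(0)=\rho_h.\tag{1.4}$$

**Theorem 1.1.** *Let $T>0$. There is a constant $C$, depending only on $n,T,V,W$, such that the following holds for all $h\in(0,1]$, all density operators $\rho_h$, all $1\le k\le N$ and all $t\in[0,T]$.*

*a) With $G=G_N$,*
$$\big\|R_N^{(k)}(t)-\mathbb E\big[\rho^G(t)^{\otimes k}\big]\big\|_1\le C\,\frac{k^2}{Nh}.\tag{1.5}$$

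*b) With $G=G_\infty$, and for each $\delta>0$, the same bound holds with $C_\delta N^\delta$ in place of $C$. The constant $C_\delta$ depends also on a bound for one moment of $\mu_h$, whose order depends only on $n$ and $\delta$.*

*c) Without the random potential,*
$$\big\|R_N^{(k)}(t)-\rho_h(t)^{\otimes k}\big\|_1\le C\,\frac{k^2}{Nh^2}.\tag{1.6}$$

We now let $h$ and $\rho_h$ depend on $N$. All limits are taken as $N\to\infty$. We shall use three hypotheses.

**(H1)** $h\to0$, and $Nh\ge N^\delta$ for some $\delta>0$.

**(H2)** The measures $\mu_h$ converge narrowly to a probability measure $\mu$, and each of their moments stays bounded.

**(H3)** $W(x)\ne W(0)$ for $x\ne0$, and the Hessian $W''(0)$ is invertible. The projection of $\mu$ on the $x$ space gives no mass to any smooth hypersurface (to any point, if $n=1$).

For example, (H3) holds if $W$ is a Gaussian of either sign and the limiting spatial distribution has a density. Some such hypothesis is needed for a converse statement, since (TDHF) is exact when $W=0$.

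For $Y=(y,\eta)$, let $T_Y=\exp\big(\frac ih(\eta\cdot x-y\cdot hD_x)\big)$ be the phase space translation by $Y$. The main result is the following.

**Theorem 1.2.** *Under (H1), (H2) and (H3), the following are equivalent.*

*i) There is $T>0$ such that $\|R_N^{(1)}(t)-\rho_h(t)\|_1\to0$ for each $t\in[0,T]$.*

*ii) For all $k$ and $T$, $\ \sup_{0\le t\le T}\|R_N^{(k)}(t)-\rho_h(t)^{\otimes k}\|_1\to0$.*

*iii) One has*
$$\omega_N:=\sup_{|Y|\le N^{-1/2}}\ \|T_Y\rho_hT_Y^*-\rho_h\|_1\longrightarrow0.\tag{1.7}$$

*The implication iii) $\Rightarrow$ ii) requires only $h\to0$, $Nh\to\infty$ and the narrow convergence of $\mu_h$.*

Condition (1.7) involves neither the time nor the potentials. The data of [AKN] satisfy it with $\omega_N=O(N^{-1/2})$. Every mixture of coherent states satisfies it when $Nh\to\infty$, since then $\omega_N\le(2/Nh)^{1/2}$.

Pure states, which describe Bose-Einstein condensates, behave differently. Let $(x_t(X),\xi_t(X))$ be the Vlasov flow with initial measure $\mu$ (see [BH]). It is the flow of the Hamiltonian $|\xi|^2+V(x)+\int W(x-x_t(Y))\,d\mu(Y)$. With $\{a,b\}=\partial_\xi a\cdot\partial_xb-\partial_xa\cdot\partial_\xi b$, the classical version of (1.3) is
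$$\varphi_t(x,Y)=W(x-x_t(Y))+\int_0^t\!\!\int\big\{\varphi_s(x_s(\cdot),Y),\,W(x-x_t(\cdot))\big\}\,d\mu\,ds.\tag{1.8}$$
Set
$$\theta_t(X,Y)=\int_0^t\varphi_s(x_s(X),Y)\,ds,\qquad D_t(X,X')={\rm Var}_\mu\big(\theta_t(X,\cdot)-\theta_t(X',\cdot)\big).\tag{1.9}$$

**Theorem 1.3.** *Suppose that each $\rho_h$ has rank one and that (H2) holds.*

*a) Under (H1) and (H3), the statements of theorem 1.2 hold if and only if $Nh^2\to\infty$.*

*b) Suppose that $Nh^2\to c\in(0,\infty)$. For every $t\ge0$, the decreasing sequence of eigenvalues of $R_N^{(1)}(t)$ converges in $\ell^1$ to that of the operator $K_{t,c}$ on $L^2(\mu)$ with kernel*
$$\exp\big(-D_t(X,X')/2c\big).\tag{1.10}$$

No WKB structure is assumed, and caustics play no role. Part b) implies that the order $1/(Nh^2)$ in (1.6) is optimal (see section 6).

In particular, the mean field limit in trace norm is not uniform in $h$, and its validity cannot be read off the classical limit. Take $W$ Gaussian and $h=N^{-\alpha}$ with $\frac12\le\alpha<1$. Then (TDHF) fails for a state $ae^{iS/h}$ with $a\in C_c^\infty$ and $S$ smooth. It holds for the mixture of coherent states with the same measure $\mu$.

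The method has two limitations. It gives nothing when $Nh$ stays bounded, and it does not cover singular potentials. For the Coulomb potential in dimension three, the classical mean field limit itself is recent and is proved for short times [HL].

Several ingredients come from earlier work. The operators $M_t$ of section 4 are the quantum empirical measures of Golse and Paul [GP]. Gaussian fluctuations around the mean field were obtained in [BH] for classical particles and in [BKS] at fixed $h$. The function $\varphi_t$ is Rostoker's dressed test particle potential [Ro]. Replacing an environment by a random potential is a familiar idea in physics ([FV], [JZ]), as is adding noise to (TDHF) ([Ay]). We also use Lindeberg's replacement method [Li] and a central limit theorem of Zhai [Z].

Section 2 collects the tools, two of which are proved in appendices A and B. Section 3 studies $\varphi_t^h$. Sections 4, 5 and 6 contain the proofs of theorems 1.1, 1.2 and 1.3.

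## 2. Weyl calculus and Husimi measures.

From now on we write
$$\rho=\rho_h,\qquad\langle A\rangle={\rm Tr}(\rho A),\qquad\widetilde A=A-\langle A\rangle,\qquad\{A,B\}_h=\frac ih[A,B],\qquad\varepsilon=h\sqrt N.$$
Note that $h/\varepsilon=N^{-1/2}$ and $h/\varepsilon^2=1/(Nh)$.

Let $S=W^{\infty,\infty}(\mathbb R^{2n})$, with the norms $|a|_m=\max_{|\alpha|\le m}\|\partial^\alpha a\|_\infty$. Let ${\rm Op}$ be the semiclassical Weyl quantization. A family of symbols, operators or numbers depending on $p$, or on $(p,q)$, is called *tempered* if each of its norms is bounded by a polynomial in $|p|,|q|$, uniformly in $h$, $N$, $\rho$ and the times in $[0,T]$. By (1.1), tempered families are integrable against $w$. Integrals of bounded operators are taken in the strong sense.

Let $\Psi_X=T_X\Psi_0$ be the coherent states, with $\Psi_0(x)=(\pi h)^{-n/4}e^{-|x|^2/2h}$. They satisfy $|(\Psi_X,\Psi_Y)|=e^{-|X-Y|^2/4h}$. With $P_X$ the projection on $\Psi_X$, the anti-Wick quantization and the Husimi measure are
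$${\rm Op}^{AW}(a)=(2\pi h)^{-n}\int a(X)P_X\,dX,\qquad d\mu_h(X)=(2\pi h)^{-n}\langle P_X\rangle\,dX.$$
Hence $\langle{\rm Op}^{AW}(a)\rangle=\int a\,d\mu_h$.

The following facts are classical; see [R], [BR], and sections 2 to 4 of [AKN]. In b), we use that the derivatives of $V_q$ are bounded independently of $\rho$, $h$ and $t$.

**Proposition 2.1.** *Let $a,b\in S$ and $h\in(0,1]$. Each norm of the remainders $r$ below is bounded by a constant times a norm of $a$, multiplied by a norm of $b$ when $b$ occurs.*

*a) $\|{\rm Op}(a)\|$ is bounded by a norm of $a$. One has ${\rm Op}(a){\rm Op}(b)={\rm Op}(ab+hr)$ and $\{{\rm Op}(a),{\rm Op}(b)\}_h={\rm Op}(\{a,b\}+hr)$.*

*b) For $t\in[0,T]$, one has $U(t)^*{\rm Op}(a)U(t)={\rm Op}\big(a(x^h_t,\xi^h_t)+hr\big)$, where $(x_t^h,\xi_t^h)$ is the flow of $|\xi|^2+V_q(x,t)$. The derivatives of order $\ge1$ of this flow are uniformly bounded.*

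*c) ${\rm Op}^{AW}(a)={\rm Op}(a+hr)$. In particular $\langle{\rm Op}(a)\rangle=\int a\,d\mu_h+O(h)$.*

We fix an integer $m_0\ge1$ such that
$$\|{\rm Op}(a)\|+h^{-1}\|{\rm Op}(a)-{\rm Op}^{AW}(a)\|\le C|a|_{m_0},\qquad\|\{{\rm Op}(a),{\rm Op}(b)\}_h\|\le C|a|_{m_0}|b|_{m_0}.\tag{2.1}$$
For real $a$, differentiating $e^{-is{\rm Op}(a)}{\rm Op}(e^{isa})$ in $s$ gives, for some $m$,
$$\|e^{i{\rm Op}(a)}-{\rm Op}(e^{ia})\|\le Ch(1+|a|_m)^m.\tag{2.2}$$
We also recall that bounded self-adjoint operators satisfy
$$\|e^{iA}e^{iB}-e^{i(A+B)}\|\le\tfrac12\|[A,B]\|.\tag{2.3}$$

The next proposition compares quantum and classical moments of all orders.

**Proposition 2.2.** *There is a constant $C=C(n)$ such that, for all $r\ge1$ and all $A_i={\rm Op}(a_i)$ with $a_i\in S$,*
$$\Big|\langle\widetilde A_1\cdots\widetilde A_r\rangle-\int\prod_{i=1}^r\Big(a_i-\int a_i\,d\mu_h\Big)d\mu_h\Big|\le h\,C^r\prod_{i=1}^r|a_i|_{m_0}.\tag{2.4}$$

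The last one allows us to pass from $G_N$ to $G_\infty$.

**Proposition 2.3.** *Let $\delta>0$. The forms $G_N$ and $G_\infty$ can be realized on the same probability space so that*
$$\big(\mathbb E|G_N(a)-G_\infty(a)|^2\big)^{1/2}\le CN^{\delta-1/2}|a|_m\qquad(a\in S).\tag{2.5}$$
*Here $m$ depends only on $n$ and $\delta$, and $C$ depends also on a bound for $\int|X|^m\,d\mu_h$.*

## 3. The linear response of the mean field.

Set
$$E_p(t)=U(t)^*e^{ip\cdot x}U(t)={\rm Op}(e_p(t)),\qquad\chi(t,p;s,q)=\big\langle\{E_q(s),E_p(t)\}_h\big\rangle.$$
By proposition 2.1, the symbols $e_p(t)$, the symbols of $\{E_q(s),E_p(t)\}_h$ and the numbers $\chi$ are tempered. We define $b_p(t)\in S$ by the Volterra equation
$$b_p(t)=e_p(t)+\int_0^t\!\!\int\chi(t,p;s,q)\,b_{-q}(s)\,dw(q)\,ds.\tag{3.1}$$
In each norm, the $j$-th term of the iteration series is bounded by a fixed polynomial in $|p|$ times $(Ct)^j/j!$. Thus $b_p(t)$ is well defined and tempered. Moreover $\overline{b_p}=b_{-p}$, and $b_p(t,Y)$ is continuous in $(p,t,Y)$. We put $B_p(t)={\rm Op}(b_p(t))$.

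Since $U(t)^*W_xU(t)=\int e^{ip\cdot x}E_{-p}(t)\,dw(p)$, the real function
$$\varphi_t^h(x,Y)=\int e^{ip\cdot x}\,b_{-p}(t,Y)\,dw(p)$$
solves (1.3). Both forms $G$ are extended linearly to complex functions, and they satisfy $\mathbb E|G(a)|^2\le|a|_0^2$. We choose a measurable version of $(p,t)\mapsto G(b_p(t))$. The solution of (1.4) is then
$$\rho^G(t)=U(t)\,u^G(t)\,\rho\,u^G(t)^*\,U(t)^*,$$
where $u^G(0)=I$ and
$$i\varepsilon\,\partial_tu^G=A^G(t)\,u^G,\qquad A^G(t)=\int E_p(t)\,G(b_{-p}(t))\,dw(p).\tag{3.2}$$
Finally we set
$$\theta_t^h(X,Y)=\int_0^t\!\!\int e_p(s,X)\,b_{-p}(s,Y)\,dw(p)\,ds.\tag{3.3}$$
This function is real and uniformly bounded with all its derivatives in $(X,Y)$.

The same construction can be made with $e_p^0(t)=e^{ip\cdot x_t}$ and $\chi^0=\int\{e^0_q(s),e_p^0(t)\}\,d\mu$. It yields symbols $b_p^0(t)$, and the functions $\varphi_t$, $\theta_t$ of (1.8) and (1.9).

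**Proposition 3.1.** *If $h\to0$ and $\mu_h\to\mu$ narrowly, then $\theta_t^h\to\theta_t$ uniformly on $\mathbb R^{4n}$, with all derivatives, for each $t$.*

*Proof.* Let $d(t)=\sup_X\big(|x_t^h-x_t|+|\xi_t^h-\xi_t|\big)$. By proposition 2.1,
$$\Big|\langle E_p(t)\rangle-\int e_p^0(t)\,d\mu\Big|\le|p|\,d(t)+\Big|\int e_p^0(t)\,d(\mu_h-\mu)\Big|+Ch(1+|p|)^m.$$
The difference between the two force fields is at most the integral of the left side against $|p|\,d|w|(p)$. Dominated convergence and Gronwall's lemma give $d\to0$ uniformly on $[0,T]$.

Hence $e_p(t)\to e_p^0(t)$ uniformly. Since these symbols are bounded in $S$, all their derivatives converge uniformly as well. It follows that $\chi\to\chi^0$ pointwise. Dominated convergence in the iteration series for (3.1), and then in (3.3), concludes the proof. $\square$

For a real bounded continuous function $g$, define
$$a^h_{g,t}(X)={\rm Cov}_{\mu_h}\big(g,\theta_t^h(X,\cdot)\big),\qquad a_{g,t}(X)={\rm Cov}_{\mu}\big(g,\theta_t(X,\cdot)\big).\tag{3.4}$$
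The symbols $a^h_{g,t}$ are bounded in $S$ and converge pointwise to $a_{g,t}$. They therefore converge with all derivatives on compact sets.

**Proposition 3.2.** *Assume (H3). Let $T>0$ and let $K\subset{\rm supp}\,\mu$ be compact. There are finitely many pairs $(g_l,t_l)$, $1\le l\le L$, with $t_l\in[0,T]$, such that the map $(a_{g_l,t_l})_l:\mathbb R^{2n}\to\mathbb R^L$ is injective on $K$ and has an injective differential at each point of $K$.*

*Proof.* Write $X=(x,\xi)$ and $Y=(y,\eta)$. We begin with a remark.

(∗) If $X\in{\rm supp}\,\mu$ and $v\cdot\nabla W(x-y)$ is constant for $Y\in{\rm supp}\,\mu$, then $v=0$.

Indeed, taking $Y=X$ shows that the constant is zero. If $v\neq0$, then $W''(0)v\ne0$, so the zeros of $y\mapsto v\cdot\nabla W(x-y)$ near $x$ form a hypersurface. This hypersurface would have positive mass, contrary to (H3).

Suppose that $X,X'\in{\rm supp}\,\mu$ are not separated by any $a_{g,t}$ with $t\le T$. Choosing $g=\theta_t(X,\cdot)-\theta_t(X',\cdot)$, we see that this function is constant on ${\rm supp}\,\mu$. Differentiating in $t$ shows that
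$$\varphi_t(x_t(X),Y)-\varphi_t(x_t(X'),Y)\quad\text{is independent of }Y\in{\rm supp}\,\mu.$$
At $t=0$ this expression is $W(x-y)-W(x'-y)$. Comparing $Y=X$ with $Y=X'$ gives $W(x-x')=W(0)$, so $x=x'$. Then $x_t(X)-x_t(X')=2t(\xi-\xi')+O(t^2)$. We divide by $t$ and let $t\to0$, using the continuity of $\nabla_x\varphi_t$. By (∗), $\xi=\xi'$.

Suppose next that a vector $(v,v')$ is annihilated by all the differentials $da_{g,t}(X)$. In the same way, $\nabla_x\varphi_t(x_t(X),Y)\cdot dx_t(X)(v,v')$ is independent of $Y\in{\rm supp}\,\mu$. At $t=0$, (∗) gives $v=0$. Then $dx_t(X)(0,v')=2tv'+O(t^2)$, and (∗) gives $v'=0$.

By compactness, finitely many $a_{g,t}$ define a map which is an immersion on $K$. This map separates sufficiently close points of $K$. Finitely many further functions separate the remaining pairs. $\square$

## 4. Fluctuations of the mean field and proof of theorem 1.1.

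We may assume $k^2\le Nh$, since the statements are otherwise trivial. The particles $j>k$ will be called the bath. We first linearize the field of the bath. We then replace the bath particles, one at a time, by classical random variables. Each operation costs $Ck^2/(Nh)$.

Let $A^{(j)}$ denote the operator $A$ acting on particle $j$. Set
$$S_p(t)=\sum_{i\le k}\widetilde E_p(t)^{(i)},\qquad M(A)=\frac1N\sum_{j>k}A^{(j)},\qquad F(A)=M(\widetilde A).$$
We have $\|M(A)\|\le\|A\|$ and
$$[M(A),M(B)]=\frac1NM([A,B]).\tag{4.1}$$

We say that a unitary family $\mathcal V(t)$ has generator $\mathcal K(t)$ if $ih\,\partial_t\mathcal V=\mathcal K\mathcal V$ and $\mathcal V(0)=I$. The operators $E_p(t)$ commute at equal times, and $E_pE_{-p}=I$. Therefore, up to a scalar which we discard, the generator of $\mathcal V(t)=(U(t)^{\otimes N})^*e^{-itH_N/h}$ is
$$\frac1{2N}\int\Big(\sum_{j=1}^N\widetilde E_p^{(j)}\Big)\Big(\sum_{j=1}^N\widetilde E_{-p}^{(j)}\Big)dw=\mathcal K_B+\int S_p\,F(E_{-p})\,dw+\frac1{2N}\int S_pS_{-p}\,dw,\tag{4.2}$$
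where
$$\mathcal K_B(t)=\frac N2\int F(E_p(t))\,F(E_{-p}(t))\,dw(p).$$
The last term of (4.2) has norm at most $Ck^2/N$.

Let $\mathcal V_B$ have generator $\mathcal K_B$. It acts on the bath only. Put $F_t(A)=\mathcal V_B(t)^*F(A)\mathcal V_B(t)$, and define $M_t(A)$ likewise. Let $\mathcal A=\{{\rm Op}(a):a\in S,\ |a|_{m_0}\le1\}$.

**Lemma 4.1.** *Let $\Phi$ be a Hilbert-Schmidt operator on $\mathcal H^{\otimes N}$ with $\|\Phi\|_2=1$, and let $Q(\Phi)=\sup_{A,B\in\mathcal A}\|F(A)F(B)\Phi\|_2$. Then, for $t\in[0,T]$,*
$$\big\|\big(F_t(E_p(t))-F(B_p(t))\big)\Phi\big\|_2\le C(1+|p|)^m\Big(Q(\Phi)+\frac kN\Big),\tag{4.3}$$
*where $C$ and $m$ depend only on $n,T,V,W$.*

*Proof.* For $A\in\mathcal A$, identity (4.1) and the evenness of $w$ give
$$\frac d{ds}F_s(A)=\int M_s\big(\{E_q(s),A\}_h\big)\,F_s(E_{-q}(s))\,dw(q)+O(1/N).\tag{4.4}$$
The error is in operator norm. It comes from exchanging the two factors in half of the terms, by (4.1) again. The norms $\|\{E_q(s),A\}_h\|$ are tempered by (2.1), so no negative power of $h$ appears.

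Let $Q_s=\sup_{A,B\in\mathcal A}\|F_s(A)F_s(B)\Phi\|_2$. We differentiate $F_s(A)F_s(B)$ using (4.4). We move each factor $M_s$ to the left, at a cost $O(1/N)$, and bound it in operator norm. Since $E_{-q}(s)$ is a tempered multiple of an element of $\mathcal A$, we obtain
$$Q_t\le Q(\Phi)+C\int_0^t\Big(Q_s+\frac1N\Big)ds.$$
Hence $Q_t\le C(Q(\Phi)+1/N)$.

Now fix $t$ and $p$, and integrate (4.4) over $[0,t]$ with $A=E_p(t)$. In the first factor, write $M_s(A')=F_s(A')+(1-k/N)\langle A'\rangle$. The operator $\{E_q(s),E_p(t)\}_h$ is also a tempered multiple of an element of $\mathcal A$. The terms containing two factors $F_s$ are thus controlled by $Q_s$. We get
$$F_t(E_p(t))\Phi=F(E_p(t))\Phi+\int_0^t\!\!\int\chi(t,p;s,q)\,F_s(E_{-q}(s))\Phi\,dw(q)\,ds+\text{error},$$
with an error bounded by the right side of (4.3). By (3.1), $F(B_p(t))\Phi$ satisfies the same equation without error. We subtract the two equations, integrate against $(1+|p|)^m\,d|w|(p)$, and apply Gronwall's lemma. Substituting the result back gives (4.3). $\square$

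*Proof of theorem 1.1. First step.* The operator $\mathcal Y=\mathcal V_B^*\mathcal V$ has generator $\int S_pF_t(E_{-p}(t))\,dw+O(k^2/N)$. Since $\mathcal V_B$ acts only on the bath, the $k$-particle marginal of $\mathcal Y\rho^{\otimes N}\mathcal Y^*$ is $(U^{\otimes k})^*R_N^{(k)}U^{\otimes k}$.

Let $\mathcal W$ have generator $\int S_p(t)F(B_{-p}(t))\,dw(p)$, and let $\Phi_0=(\rho^{1/2})^{\otimes N}$. When $\|F(A)F(B)\Phi_0\|_2^2$ is expanded, a term vanishes if some particle occurs in it only once. So $Q(\Phi_0)\le C/N$.

By (4.1), for $A\in\mathcal A$,
$$\frac d{dt}\,\mathcal W^*F(A)\mathcal W=\frac1N\,\mathcal W^*\int S_p\,M\big(\{B_{-p},A\}_h\big)\,dw\ \mathcal W,$$
which has norm at most $Ck/N$. Consequently $Q(\mathcal W(t)\Phi_0)\le Ck/N$. We apply Duhamel's formula, and lemma 4.1 with $\Phi=\mathcal W(s)\Phi_0$. As $\|S_p\|\le2k$, this gives
$$\|(\mathcal Y(t)-\mathcal W(t))\Phi_0\|_2\le C\frac{k^2}{Nh}.\tag{4.5}$$
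Twice this quantity bounds the trace distance between $\mathcal Y\rho^{\otimes N}\mathcal Y^*$ and $\mathcal W\rho^{\otimes N}\mathcal W^*$.

*Second step.* Let $\beta_p(t,Y)=b_p(t,Y)-\int b_p(t)\,d\mu_h$. For $k\le l\le N$, let $\mathcal W_l$ have generator
$$\frac1N\int S_p(t)\Big(\sum_{k<j\le l}\beta_{-p}(t,Z_j)+\sum_{j>l}\widetilde B_{-p}(t)^{(j)}\Big)dw(p).\tag{4.6}$$
Thus $\mathcal W_k=\mathcal W$. Let $\sigma_l$ be the $k$-particle marginal of $\mathbb E[\mathcal W_l\rho^{\otimes N}\mathcal W_l^*]$.

Fix $l>k$. Let $\mathcal G$ have the generator (4.6) with the term $j=l$ removed. It does not act on particle $l$ and does not depend on $Z_l$. With $\widehat S_p=\mathcal G^*S_p\mathcal G$, the generators of $\mathcal G^*\mathcal W_{l-1}$ and $\mathcal G^*\mathcal W_l$ are respectively
$$\frac1N\int\widehat S_p(t)\,\widetilde B_{-p}(t)^{(l)}\,dw(p)\qquad\text{and}\qquad\frac1N\int\widehat S_p(t)\,\beta_{-p}(t,Z_l)\,dw(p).$$

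Expand the two corresponding evolutions of $\rho^{\otimes N}$ in Dyson series, on both sides of the density operator. Take the partial trace over particle $l$ and the expectation in $Z_l$. In both series, a term of total order $r$ contains the same product of $\rho^{\otimes(N-1)}$ and $r$ factors $\widehat S$. This product has trace norm at most $(2k)^r$.

Only the scalar coefficients differ. In the first series the coefficient is the mean $\langle\cdot\rangle$ of a product of $r$ operators $\widetilde B$, in some order. In the second it is the $\mu_h$-integral of the product of the corresponding functions $\beta$. The two coefficients agree for $r=0$ and both vanish for $r=1$. For $r\ge2$ they are compared by (2.4).

The time simplices of total order $r$ have total volume $(2t)^r/r!$. Since $k\le Nh$, it follows that
$$\|\sigma_l-\sigma_{l-1}\|_1\le h\sum_{r\ge2}\frac1{r!}\Big(\frac{Ck}{Nh}\Big)^r\le C\frac{k^2}{N^2h}.$$
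Summing over $l$ gives $\|\sigma_N-\sigma_k\|_1\le Ck^2/(Nh)$.

*End of the proof.* Add the terms $\beta_{-p}(t,Z_j)$, $j\le k$, to the generator of $\mathcal W_N$. This changes the generator by $O(k^2/N)$, and the propagator by $O(k^2/Nh)$. By (3.2), the new propagator is $(u^{G_N})^{\otimes k}$, up to a scalar phase. Together with (4.5), this proves a).

With the coupling of proposition 2.3, equation (3.2) gives
$$\mathbb E\|u^{G_N}(t)-u^{G_\infty}(t)\|\le C\varepsilon^{-1}N^{\delta-1/2}=C\frac{N^\delta}{Nh},$$
and b) follows.

For c), apply Duhamel's formula twice to $(u^{G_N}\rho\,u^{G_N*})^{\otimes k}$. The first order term has expectation zero. The expected trace norm of the remainder is at most
$$\Big(\frac{2k}\varepsilon\Big)^2\,\mathbb E\Big(\int_0^T\|A^{G_N}(s)\|\,ds\Big)^2\le C\frac{k^2}{Nh^2}.$$
Since $h\le1$, (1.6) follows from (1.5). $\square$

## 5. Proof of theorem 1.2.

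Clearly ii) implies i). For the other two implications we shall localize in phase space. If $\psi\in C_c^\infty(\mathbb R^{2n})$ and $0\le\psi\le1$, proposition 2.1 gives $\|{\rm Op}(\psi)\|\le1+O(h)$ and
$$\|(I-{\rm Op}(\psi))\rho^{1/2}\|_2^2\longrightarrow\int(1-\psi)^2\,d\mu.\tag{5.1}$$
Below, $\gamma$ denotes a smooth probability density supported in the unit ball, and $R\ge1$ is a parameter.

*Proof that iii) implies ii).* Set
$$\rho'=\int T_{R\zeta/\sqrt N}\ \rho\ T_{R\zeta/\sqrt N}^*\ \gamma(\zeta)\,d\zeta.$$
The conjugations by the $T_Y$ form a group. Hence $\|\rho'-\rho\|_1\le(R+1)\omega_N\to0$, and
$$\|[T_Y,\rho']\|_1\le C|Y|\sqrt N/R\qquad\text{for all }Y.$$
The Weyl quantization of a plane wave of frequency $\zeta$ is a translation of length $h|\zeta|$. By Fourier inversion, for $a\in C_c^\infty$,
$$\|[{\rm Op}(a),\rho']\|_1\le C\frac\varepsilon R\int|\zeta|\,|\hat a(\zeta)|\,d\zeta.\tag{5.2}$$

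Let $\rho''={\rm Op}(\psi)\rho'{\rm Op}(\psi)$, and let $\psi_1\in C_c^\infty$ equal $1$ on ${\rm supp}\,\psi$. By proposition 2.1,
$$[E_p(s),\rho'']={\rm Op}(\psi)\,[{\rm Op}(\psi_1e_p(s)),\rho']\,{\rm Op}(\psi)+O\big(h(1+|p|)^m\big)$$
in trace norm. So (5.2) gives
$$\|[E_p(s),\rho'']\|_1\le C_\psi(1+|p|)^m(\varepsilon/R+h).$$
With $u=u^{G_N}(t)$, equation (3.2) now yields
$$\mathbb E\|u\rho''u^*-\rho''\|_1\le\frac1\varepsilon\int_0^T\mathbb E\|[A^{G_N}(s),\rho'']\|_1\,ds\le C_\psi\Big(\frac1R+\frac1{\sqrt N}\Big).$$
Using (5.1), we obtain
$$\limsup_{N\to\infty}\ \sup_{t\le T}\ \mathbb E\|u\rho u^*-\rho\|_1\le4\Big(\int(1-\psi)^2d\mu\Big)^{1/2}+\frac{C_\psi}R.$$
Let $R\to\infty$, and then let $\psi$ increase to $1$. We conclude that $\mathbb E\|\rho^{G_N}(t)-\rho_h(t)\|_1\to0$ uniformly on $[0,T]$. Theorem 1.1 a) then gives ii).

For the converse, we show that the averaged dynamics is close to a Gaussian average over an almost commuting family of unitary operators. A state nearly fixed by such an average is nearly fixed along each Cameron-Martin direction. By proposition 3.2, these directions generate all translations.

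In the rest of the paper $G=G_\infty$. Define the random symbol
$$\Theta_t(X)=G\big(\theta_t^h(X,\cdot)\big)=\int_0^t\!\!\int e_p(s,X)\,G(b_{-p}(s))\,dw(p)\,ds.$$
Then ${\rm Op}(\Theta_t)=\int_0^tA^G(s)\,ds$. By Minkowski's inequality, each norm $|\Theta_t|_m$ has uniformly bounded moments of all orders. For an integer $j\ge1$, set
$$\Lambda_{t,j}(\sigma)=\mathbb E\Big[e^{-i\sqrt j\,{\rm Op}(\Theta_t)/\varepsilon}\ \sigma\ e^{i\sqrt j\,{\rm Op}(\Theta_t)/\varepsilon}\Big].$$

**Lemma 5.1.** *Under (H1) and (H2), for fixed $t$ and $j$,*
$$\|U(t)^*R_N^{(1)}(t)U(t)-\Lambda_{t,1}(\rho)\|_1\to0,\qquad\|(\Lambda_{t,1})^j(\rho)-\Lambda_{t,j}(\rho)\|_1\to0.\tag{5.3}$$

*Proof.* Let $v(t)=e^{-i{\rm Op}(\Theta_t)/\varepsilon}$. Then
$$i\varepsilon\,\partial_tv=\Big(\int_0^1e^{-i\tau{\rm Op}(\Theta_t)/\varepsilon}A^G(t)\,e^{i\tau{\rm Op}(\Theta_t)/\varepsilon}\,d\tau\Big)v.$$
Comparing with (3.2) and using (2.1), we get
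$$\mathbb E\|u^G(t)-v(t)\|\le\frac1{2\varepsilon^2}\int_0^t\mathbb E\|[A^G(s),{\rm Op}(\Theta_s)]\|\,ds\le\frac C{Nh}.$$
The first limit follows from theorem 1.1 b), applied with $\delta/2$.

The sum of $j$ independent copies of $\Theta_t$ has the law of $\sqrt j\,\Theta_t$. By (2.3) and (2.1), the second norm in (5.3) is therefore at most $C_j/(Nh)$. $\square$

*Proof that i) implies iii). First step.* Fix $t\in[0,T]$. By i) and lemma 5.1, $\|\Lambda_{t,1}(\rho)-\rho\|_1\to0$. Since $\Lambda_{t,1}$ contracts the trace norm, the same lemma gives
$$\|\Lambda_{t,j}(\rho)-\rho\|_1\to0\qquad\text{for every }j.\tag{5.4}$$

Let $g$ be real, bounded and continuous, and let $v=e^{-i{\rm Op}(a^h_{g,t})/\varepsilon}$. Replacing $G$ by $G+j^{-1/2}{\rm Cov}_{\mu_h}(g,\cdot)$ replaces $\sqrt j\,\Theta_t$ by $\sqrt j\,\Theta_t+a^h_{g,t}$. By (2.3), this changes $\Lambda_{t,j}(\rho)$ into $v\Lambda_{t,j}(\rho)v^*$, up to an error $C_{j,g}/(Nh)$.

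On the other hand, by the Cameron-Martin formula, the law of the shifted form has the density
$$\exp\Big(\frac{G(g)}{\sqrt j}-\frac{{\rm Var}_{\mu_h}(g)}{2j}\Big)$$
with respect to the law of $G$. The $L^2$ distance of this density from $1$ is at most $(e^{\|g\|_\infty^2/j}-1)^{1/2}$. With (5.4), we obtain
$$\limsup_{N\to\infty}\|v\rho v^*-\rho\|_1\le\big(e^{\|g\|_\infty^2/j}-1\big)^{1/2}.$$
Letting $j\to\infty$ shows that $\|v\rho v^*-\rho\|_1\to0$.

Now let $K\subset{\rm supp}\,\mu$ be compact, and choose $(g_l,t_l)$ as in proposition 3.2. Write $a^h=(a^h_{g_l,t_l})_{l\le L}$, and for $\lambda\in\mathbb R^L$ set
$$v(\lambda)=e^{i{\rm Op}(\lambda\cdot a^h)/\varepsilon}.$$
By (2.3) and (2.1),
$$\|v(\lambda')v(\lambda)-v(\lambda+\lambda')\|\le C\,|\lambda|\,|\lambda'|/(Nh).\tag{5.5}$$
Applying the preceding result to each function $-\lambda_lg_l$, we conclude that
$$\|v(\lambda)\rho\,v(\lambda)^*-\rho\|_1\to0\qquad\text{for every }\lambda\in\mathbb R^L.\tag{5.6}$$

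*Second step.* Set
$$\rho'=\int v(R\lambda)\,\rho\,v(R\lambda)^*\,\gamma(\lambda)\,d\lambda.$$
For fixed $R$, (5.6) and dominated convergence give $\|\rho'-\rho\|_1\to0$. By (5.5) and a change of variables,
$$\|[v(\lambda'),\rho']\|_1\le C|\lambda'|\Big(\frac1R+\frac R{Nh}\Big)\qquad\text{for all }\lambda'.$$
Taking $\lambda'=\varepsilon\lambda$, we get
$$\|[e^{i{\rm Op}(\lambda\cdot a^h)},\rho']\|_1\le C\varepsilon|\lambda|\Big(\frac1R+\frac R{Nh}\Big).\tag{5.7}$$

We next express the coordinates as functions of $a^h$. The limit $a$ of $a^h$ is an embedding near $K$. So there is a smooth map $\kappa$ with $\kappa\circ a={\rm id}$ near $K$. There, $\kappa\circ a^h$ tends to the identity with all derivatives. For large $N$, it therefore agrees on a fixed smaller neighborhood $\Omega$ of $K$ with a diffeomorphism of $\mathbb R^{2n}$ close to the identity. Composing $\kappa$ with the inverse of this diffeomorphism and inserting a cutoff, we obtain maps $\kappa_h$, bounded in $C_c^\infty(\mathbb R^L;\mathbb R^{2n})$, such that
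$$\kappa_h(a^h(X))=X\qquad(X\in\Omega).$$

For $\zeta=(y,\eta)$ with $|\zeta|\le1$, let $\ell(x,\xi)=\eta\cdot x-y\cdot\xi$. Then $T_{\zeta/\sqrt N}=e^{i{\rm Op}(\ell)/\varepsilon}$. Write $\ell\circ\kappa_h(z)=\int f(\lambda)e^{i\lambda\cdot z}\,d\lambda$, where $f$ is bounded in the Schwartz class. Define the bounded self-adjoint operator
$$B=\int f(\lambda)\,e^{i{\rm Op}(\lambda\cdot a^h)}\,d\lambda.$$
By (5.7), uniformly in $\zeta$,
$$\|[e^{iB/\varepsilon},\rho']\|_1\le\frac1\varepsilon\|[B,\rho']\|_1\le C_K\Big(\frac1R+\frac R{Nh}\Big).\tag{5.8}$$
By (2.2), $B={\rm Op}(\ell')+O(h)$, where $\ell'=\ell\circ\kappa_h\circ a^h$ is bounded in $S$ and equals $\ell$ on $\Omega$.

*End of the proof.* Choose $\psi\in C_c^\infty(\Omega)$ with $0\le\psi\le1$ and $\psi=1$ on $K$. For $0\le s\le1$,
$$T_{s\zeta/\sqrt N}\,{\rm Op}(\psi)={\rm Op}(\psi_s)\,T_{s\zeta/\sqrt N},\qquad\psi_s=\psi(\cdot-s\zeta/\sqrt N).$$
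For large $N$ we have $(\ell-\ell')\psi_s=0$, and hence $\|({\rm Op}(\ell)-B){\rm Op}(\psi_s)\|\le Ch$. Differentiating $e^{-isB/\varepsilon}T_{s\zeta/\sqrt N}{\rm Op}(\psi)$ in $s$ gives
$$\big\|\big(T_{\zeta/\sqrt N}-e^{iB/\varepsilon}\big){\rm Op}(\psi)\big\|\le Ch/\varepsilon=CN^{-1/2}.$$
By (5.1), it follows that
$$\big\|\big(T_{\zeta/\sqrt N}-e^{iB/\varepsilon}\big)\rho^{1/2}\big\|_2\le2\,\mu(K^c)^{1/2}+o(1),$$
uniformly in $\zeta$. Combining this with (5.8) and $\|\rho'-\rho\|_1\to0$, we find
$$\limsup_{N\to\infty}\omega_N\le4\,\mu(K^c)^{1/2}+C_K/R.$$
Let $R\to\infty$, and then let $K$ exhaust ${\rm supp}\,\mu$. This proves (1.7). $\square$

## 6. Proof of theorem 1.3.

*Proof of a).* We keep the linear form $\ell$ associated with $\zeta$ in section 5. If $\varepsilon\to\infty$, then uniformly for $|\zeta|\le1$,
$$\langle T_{\zeta/\sqrt N}\rangle=\int e^{i\ell/\varepsilon}\,d\mu_h+O(h)\longrightarrow1.$$
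Thus $\|(T_{\zeta/\sqrt N}-I)\rho^{1/2}\|_2\to0$ uniformly, and (1.7) holds.

Conversely, suppose that (1.7) holds and that $\varepsilon\le C$ along a subsequence. For $|\zeta|\le1/C$ we have $|h\zeta|\le N^{-1/2}$. Since $\rho$ has rank one, (1.7) gives $|\langle T_{h\zeta}\rangle|\to1$. But $T_{h\zeta}={\rm Op}(e^{i\ell})$, so $|\int e^{i\ell}\,d\mu|=1$ for all small $\zeta$. Then $\mu$ is a Dirac mass, which contradicts (H3).

*Proof of b).* Here (H1) holds automatically, and $1/\varepsilon$ is bounded. The ordered eigenvalues are a Lipschitz function of the operator, from the trace norm to $\ell^1$. By lemma 5.1, it is enough to consider $\Lambda_{t,1}(\rho)$.

Let $r\ge2$. Take independent copies $\Theta^1,\dots,\Theta^r$ of $\Theta_t$, indexed modulo $r$, and put $v_i=e^{-i{\rm Op}(\Theta^i)/\varepsilon}$. Since $\rho$ has rank one, proposition 2.1 and (2.2) give
$${\rm Tr}\big(\Lambda_{t,1}(\rho)^r\big)=\mathbb E\prod_{i=1}^r\langle v_i^*v_{i+1}\rangle=\mathbb E\prod_{i=1}^r\int e^{i(\Theta^i-\Theta^{i+1})(X_i)/\varepsilon}\,d\mu_h(X_i)+O(h).$$
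We take the expectation separately in each Gaussian field $\Theta^i$. The main term becomes
$$\int\prod_{i=1}^r\exp\Big(-\frac{D_t^h(X_i,X_{i-1})}{2\varepsilon^2}\Big)\,d\mu_h^{\otimes r},\qquad D_t^h(X,X')={\rm Var}_{\mu_h}\big(\theta_t^h(X,\cdot)-\theta_t^h(X',\cdot)\big).$$
By proposition 3.1, $D_t^h\to D_t$ locally uniformly. Therefore
$${\rm Tr}\big(\Lambda_{t,1}(\rho)^r\big)\longrightarrow{\rm Tr}\big(K_{t,c}^r\big)\qquad(r\ge2).\tag{6.1}$$

The function $D_t$ is a squared Hilbert distance. So the kernel (1.10) is continuous and positive definite, and it equals $1$ on the diagonal. Hence $K_{t,c}\ge0$ and ${\rm Tr}\,K_{t,c}=1$.

The $j$-th eigenvalue of a density operator is at most $1/j$. By dominated convergence and (6.1), any termwise limit point of the eigenvalue sequences has the same power sums, for $r\ge2$, as the eigenvalues of $K_{t,c}$. These sums determine a decreasing nonnegative sequence. So the eigenvalues converge term by term. All the sequences have sum $1$, so the convergence holds in $\ell^1$. $\square$

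*Optimality of (1.6).* Assume (H3) in addition, and choose $X,X'\in{\rm supp}\,\mu$ with $x\ne x'$. As $t\to0$,
$$t^{-2}D_t(X,X')\longrightarrow{\rm Var}_\mu\big(W(x-y)-W(x'-y)\big).$$
This limit is positive, by the proof of proposition 3.2. Fix a small $t>0$. Since $\rho_h(t)$ has rank one, (6.1) with $r=2$ gives, for $c\ge1$,
$$\liminf_{N\to\infty}\|R_N^{(1)}(t)-\rho_h(t)\|_1\ge\frac12\iint\big(1-e^{-D_t/c}\big)\,d\mu\,d\mu\ge\frac{c_0(t)}c,$$
with $c_0(t)>0$. As $c=\lim Nh^2$, this matches (1.6).

## Appendix A. Proof of proposition 2.2.

Let $Jf(X)=(2\pi h)^{-n/2}(f,\Psi_X)$. This is an isometry from $\mathcal H$ into $L^2(\mathbb R^{2n})$, and ${\rm Op}^{AW}(a)=J^*aJ$. The kernel of the projection $\Pi=JJ^*$ has modulus $(2\pi h)^{-n}e^{-|X-Y|^2/4h}$. By Schur's lemma,
$$\|(I-\Pi)\,a\,\Pi\|\le\|[a,\Pi]\|\le C\sqrt h\,\|\nabla a\|_\infty.$$
Since ${\rm Op}^{AW}(ab)-{\rm Op}^{AW}(a){\rm Op}^{AW}(b)=J^*a(I-\Pi)bJ$, we deduce
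$$\|{\rm Op}^{AW}(ab)-{\rm Op}^{AW}(a){\rm Op}^{AW}(b)\|\le Ch\,\|\nabla a\|_\infty\|\nabla b\|_\infty.\tag{A.1}$$

We may assume $|a_i|_{m_0}=1$. Let $\alpha_i=a_i-\int a_i\,d\mu_h$. By (2.1), $\|\widetilde A_i-{\rm Op}^{AW}(\alpha_i)\|\le Ch$. Replacing the $r$ factors one after another thus changes the product by at most $hrC^r$.

Next apply (A.1) with $a=\alpha_1\cdots\alpha_{i-1}$ and $b=\alpha_i$, for $i=2,\dots,r$. This gives
$$\|{\rm Op}^{AW}(\alpha_1)\cdots{\rm Op}^{AW}(\alpha_r)-{\rm Op}^{AW}(\alpha_1\cdots\alpha_r)\|\le hr^2C^r.$$
Taking the mean in the state $\rho$ and enlarging $C$ proves (2.4). $\square$

## Appendix B. Proof of proposition 2.3.

We use theorem 1.1 of [Z]. Let $Y_1,\dots,Y_N$ be independent, identically distributed, centered vectors in $\mathbb R^d$, with $|Y_j|\le\beta$ almost surely. Then $N^{-1/2}\sum Y_j$ can be coupled with a centered Gaussian vector $\Gamma$ of the same covariance so that
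$$\Big(\mathbb E\Big|N^{-1/2}\sum_jY_j-\Gamma\Big|^2\Big)^{1/2}\le\frac{5\sqrt d\,\beta\,(1+\log N)}{\sqrt N}.\tag{B.1}$$

It suffices to treat real $a$. Let $L=N^\sigma$ with $\sigma=\delta/(8n)$. Let $\psi\in C_c^\infty((-\pi,\pi)^{2n})$ equal $1$ on the unit ball. On the cube $\mathcal C=(-\pi L,\pi L)^{2n}$, expand
$$a(X)\psi(X/L)=\sum_{\nu\in\mathbb Z^{2n}}c_\nu\,e^{i\nu\cdot X/L}.$$
The coefficients satisfy $\sum|c_\nu|^2\le C|a|_0^2$ and $|c_\nu|\le C_m|a|_m(L/|\nu|)^m$.

Let $a^\flat$ be the sum of the terms with $|\nu|\le L^2$, extended by zero outside $\mathcal C$. The discarded terms sum to at most $C_m|a|_mL^{4n-m}$. Moreover $\mu_h(|X|>L)\le L^{-m}\int|X|^m\,d\mu_h$. For $m$ large, depending only on $n$ and $\delta$, we obtain
$$\|a-a^\flat\|_{L^2(\mu_h)}\le CN^{-1/2}|a|_m.\tag{B.2}$$

Apply (B.1) to the vectors whose components are the centered values at $Z_j$ of the functions $1_{\mathcal C}\cos(\nu\cdot X/L)$ and $1_{\mathcal C}\sin(\nu\cdot X/L)$, $|\nu|\le L^2$. Here $d\le CL^{4n}=CN^{\delta/2}$ and $\beta\le2\sqrt d$. Using conditional laws, extend this coupling to the whole sample $(Z_j)$ and to the whole form $G_\infty$. The resulting coupling does not depend on $a$, and
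$$\big(\mathbb E|G_N(a^\flat)-G_\infty(a^\flat)|^2\big)^{1/2}\le C|a|_0\,N^{\delta/2-1/2}(1+\log N).$$
The $L^2$ norms of $G_N(a-a^\flat)$ and $G_\infty(a-a^\flat)$ are bounded by (B.2). This proves (2.5). $\square$

## References

[AKN] L. Amour, M. Khodja, J. Nourrigat, *The semi-classical limit of the time dependent Hartree-Fock equation. I. The Weyl symbol of the solution*, arXiv preprint, December 2011.

[Ay] S. Ayik, *A stochastic mean-field approach for nuclear dynamics*, Phys. Lett. B **658** (2008), 174-179.

[BKS] G. Ben Arous, K. Kirkpatrick, B. Schlein, *A central limit theorem in many-body quantum dynamics*, Comm. Math. Phys. **321** (2013), 371-417.

[BPS] N. Benedikter, M. Porta, B. Schlein, *Mean-field evolution of fermionic systems*, Comm. Math. Phys. **331** (2014), 1087-1131.

[BR] A. Bouzouina, D. Robert, *Uniform semiclassical estimates for the propagation of quantum observables*, Duke Math. J. **111** (2002), 223-252.

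[BdPF] A. Bove, G. Da Prato, G. Fano, *An existence proof for the Hartree-Fock time-dependent problem with bounded two-body interaction*, Comm. Math. Phys. **37** (1974), 183-191.

[BH] W. Braun, K. Hepp, *The Vlasov dynamics and its fluctuations in the $1/N$ limit of interacting classical particles*, Comm. Math. Phys. **56** (1977), 101-113.

[CLS] J. J. Chong, L. Lafleche, C. Saffirio, *From many-body quantum dynamics to the Hartree-Fock and Vlasov equations with singular potentials*, arXiv:2103.10946.

[ES] L. Erdős, B. Schlein, *Quantum dynamics with mean field interactions: a new approach*, J. Stat. Phys. **134** (2009), 859-870.

[FV] R. P. Feynman, F. L. Vernon, *The theory of a general quantum system interacting with a linear dissipative system*, Ann. Physics **24** (1963), 118-173.

[GMP] F. Golse, C. Mouhot, T. Paul, *On the mean field and classical limits of quantum mechanics*, Comm. Math. Phys. **343** (2016), 165-205.

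[GP] F. Golse, T. Paul, *Empirical measures and quantum mechanics: applications to the mean-field limit*, Comm. Math. Phys. **369** (2019), 1021-1053.

[GPP] F. Golse, T. Paul, M. Pulvirenti, *On the derivation of the Hartree equation from the $N$-body Schrödinger equation: uniformity in the Planck constant*, J. Funct. Anal. **275** (2018), 1603-1649.

[GLW] G. Guo, H. Liang, Z. Wang, *Quantum relative entropy and the mean-field limit*, arXiv:2605.08652.

[HL] Z. He, Z. Lin, *The mean-field limit for the three-dimensional Coulomb system with independent initial data*, arXiv:2612.42283.

[JZ] E. Joos, H. D. Zeh, *The emergence of classical properties through interaction with the environment*, Z. Phys. B **59** (1985), 223-243.

[LW] H. Liang, Z. Wang, *Purified projection method and Uhlmann fidelity for mixed Hartree dynamics*, arXiv:2605.28685.

[Li] J. W. Lindeberg, *Eine neue Herleitung des Exponentialgesetzes in der Wahrscheinlichkeitsrechnung*, Math. Z. **15** (1922), 211-225.

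[PP] F. Pezzotti, M. Pulvirenti, *Mean-field limit and semiclassical expansion of a quantum particle system*, Ann. Henri Poincaré **10** (2009), 145-187.

[R] D. Robert, *Autour de l'approximation semi-classique*, Progress in Mathematics **68**, Birkhäuser, Boston, 1987.

[RS] I. Rodnianski, B. Schlein, *Quantum fluctuations and rate of convergence towards mean field dynamics*, Comm. Math. Phys. **291** (2009), 31-61.

[Ro] N. Rostoker, *Superposition of dressed test particles*, Phys. Fluids **7** (1964), 479-490.

[Sp] H. Spohn, *Kinetic equations from Hamiltonian dynamics: Markovian limits*, Rev. Mod. Phys. **52** (1980), 569-615.

[Z] A. Zhai, *A high-dimensional CLT in $\mathcal W_2$ distance with near optimal convergence rate*, Probab. Theory Related Fields **170** (2018), 821-845.
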